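\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}

\begin{document}

\title[Countable right Engel sinks]{A short proof of the theorem on compact groups with countable right Engel sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khukhro and Shumyatsky proved that a compact Hausdorff group all of whose elements have countable right Engel sinks is finite-by-(locally nilpotent). We give a short proof, based on the subgroup of elements with finitely many conjugates. It uses no earlier theorem on Engel sinks, no bounds for the Fitting height or the nonsoluble length, and no part of the classification of finite simple groups.
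\end{abstract}
\maketitle

\section{Introduction}

For elements $g,x$ of a group, put $[g,{}_0x]=g$ and $[g,{}_{n+1}x]=[[g,{}_nx],x]$. The element $g$ is \emph{right Engel} if for each $x$ this sequence reaches $1$, and an \emph{Engel group} is a group consisting of right Engel elements. Finite Engel groups are nilpotent by Zorn's theorem \cite[12.3.4]{rob}. Local nilpotency of Engel groups was established by Wilson and Zelmanov \cite{wz} in the profinite case and by Medvedev \cite{med} in the compact case. (Our compact groups are Hausdorff, and finite sets count as countable.)

The Engel condition is relaxed by allowing the sequence to end up in a small set.

\begin{definition*}
Let $g$ be an element of a group $G$. A subset $\mathscr R(g)\subseteq G$ is a \emph{right Engel sink} of $g$ if, for each $x\in G$, it contains $[g,{}_nx]$ for all but finitely many $n$. \emph{Left Engel sinks} are defined in the same way using $[x,{}_ng]$.
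\end{definition*}

Khukhro and Shumyatsky showed that a compact group is finite-by-(locally nilpotent) if all its elements have finite left sinks \cite{ks-fl}, finite right sinks \cite{ks-fr}, or countable left sinks \cite{ks-cl}. They then settled the remaining case.

\begin{theorem}[{Khukhro and Shumyatsky \cite[Theorem~1.2]{ks}}]\label{t-main}
Let $G$ be a compact group all of whose elements have countable right Engel sinks. Then $G/N$ is locally nilpotent for some finite normal subgroup $N$.
\end{theorem}

The proof in \cite{ks} passes through pronilpotent, prosoluble, virtually prosoluble and profinite groups. It appeals repeatedly to the theorem on countable left sinks. It also uses Thompson's theorem on the Fitting height \cite{th}, Wilson's bounds for the nonsoluble length \cite{wil}, the Feit--Thompson theorem, the Schreier conjecture (and thus the classification of finite simple groups), a theorem of Breuillard and Gelander \cite{bg}, and the structure theory of connected compact groups. The later papers \cite{ks-comm,ks-one} deal with finite sinks of commutators and of single elements, and we know of no other proof of Theorem~\ref{t-main}.

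The purpose of this note is to prove Theorem~\ref{t-main} without any of these tools. Beyond textbook material, we retain only the Wilson--Zelmanov theorem, which is a special case of Theorem~\ref{t-main}, and the Lie-theoretic results behind it. These are also used in \cite{ks}, and we need them only for pronilpotent groups.

The idea is as follows. Let $\Delta$ be the subgroup of elements with finitely many conjugates. By Baire's theorem, for a dense set of $x$ the sequence $[g,{}_nx]$ enters $\Delta$. A dense set maps onto every continuous finite quotient, so the whole obstruction to pronilpotency lies in the closure of~$\Delta$. Inside this closure, an Engel identity on a coset can be moved to a subgroup, because the coset has a representative with open centralizer. These two facts are proved in \S\,\ref{s-prel}, together with an analogue of the second for linear groups. Pronilpotent groups are treated in \S\,\ref{s-pronil}. In \S\,\ref{s-prof} we show that in a profinite group the finite normal subgroups close enough to $1$ consist of right Engel elements. In \S\,\ref{s-comp} we show that the identity component is central and complete the proof.

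Several ingredients are borrowed. The Baire arguments in Lemmas~\ref{l-dense} and~\ref{l-coset} occur in the proof of \cite[Lemma~4.5]{ks}, where they serve to find a nontrivial Fitting subgroup in a prosoluble group with finite Sylow subgroups. Heineken's identity \eqref{e-hei} was applied to sinks in metabelian groups in \cite[Lemma~2.5]{ks-fr}. The plan of \S\,\ref{s-pronil} is that of \cite{wz} and \cite[\S\,3]{ks}. The saving comes from making $\Delta$ the basis of the whole proof, and from Lemmas~\ref{l-fc} and~\ref{l-lin} and Proposition~\ref{p-tors}.

\section{Preliminaries}\label{s-prel}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Subgroups are not assumed to be closed, but finite generation of a profinite group is meant topologically. For brevity, a group \emph{has countable sinks} if each of its elements has a countable right Engel sink. This property passes to subgroups and quotients. An element $a$ \emph{acts nilpotently} on a normal subgroup or normal section $H$ if there is $n$ such that $[y,{}_na]=1$ for all $y\in H$.

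\emph{Baire's theorem} is used in the following form: if countably many closed sets cover a non-empty locally compact Hausdorff space, then one of them has an interior point.

For a compact group $G$, let $\Delta=\Delta(G)$ be its $FC$-centre, that is, the normal subgroup of elements with finitely many conjugates. Thus $b\in\Delta$ if and only if $C_G(b)$ is open, and then the normal closure $\langle b^G\rangle$ is centralized by an open normal subgroup. Let $T=T(G)$ be the set of elements of finite order in $\Delta$. The next lemma is classical and is due to Dicman and B.~H.~Neumann.

\begin{lemma}[{see \cite[14.5.7, 14.5.9]{rob}}]\label{l-neu}
The set $T$ is a normal subgroup of $G$, and $\Delta/T$ is torsion-free abelian. The normal closure in $G$ of any finite subset of $T$ is finite.
\end{lemma}

\begin{lemma}\label{l-dense}
Let $G$ be a compact group with countable sinks, let $g\in G$, and let $X\subseteq G$ be a non-empty open set. There are $k\geq1$, $s\in\Delta$ and a non-empty open set $Y\subseteq X$ such that $[g,{}_kx]=s$ for all $x\in Y$.
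\end{lemma}

\begin{proof}
The space $X$ is covered by the countably many relatively closed sets
\[
\{x\in X\mid [g,{}_kx]=s,\ [s,x]=t\},\qquad k\geq1,\quad s,t\in\mathscr R(g).
\]
By Baire's theorem one of them contains a non-empty open set $Y$. For $x,y\in Y$ we have $s^x=st=s^y$. Hence $C_G(s)$ contains the open set $YY^{-1}$, and $s\in\Delta$.
\end{proof}

Now fix an element $a$ of a compact group $G$ with countable sinks, and put
\[
f_n(y)=[a^{-1},{}_na^y]\qquad (y\in G,\ n\geq1).
\]
The closed sets $f_n^{-1}(s)$, for $n\geq 1$ and $s\in\mathscr R(a^{-1})$, cover $G$. So for every closed subgroup $H$ of $G$, Baire's theorem shows that
\begin{equation}\label{e-const}
\text{some $f_n$ is constant on a non-empty relatively open subset of $H$.}
\end{equation}
Since $[y,a]=(a^{-1})^ya$ and $[ua,a]=[u,a]^a$, we also have Heineken's identity \cite{hei}
\begin{equation}\label{e-hei}
[y,{}_{n+1}a]=f_n(y^{-1})^{ya}.
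\end{equation}
Thus $a$ acts nilpotently on any normal subgroup on which some $f_n$ is trivial. In the next two lemmas we move the open set in \eqref{e-const} to the identity.

\begin{lemma}\label{l-fc}
Let $G$ be a profinite group with countable sinks. For each $a\in G$ there is an open normal subgroup $U$ such that $a$ acts nilpotently on $U\cap\Delta$.
\end{lemma}

\begin{proof}
Apply \eqref{e-const} to the closure of $\Delta$. The resulting open set contains some $b\in\Delta$, so $f_n$ is constant on $b(U\cap\Delta)$ for some open normal subgroup $U$ of $G$. Shrinking $U$, we may assume that it centralizes $B=\langle b^G\rangle$. Then
\[
[uv,h]=[u,h][v,h]\quad\text{and}\quad [h,uv]=[h,u][h,v]\qquad(u\in B,\ v\in U,\ h\in G).
\]
Let $y\in U$. Clearly $f_i(b)\in B$ and $f_i(y)\in U$ for all $i\geq1$. We claim that
\[
f_i(by)=f_i(b)f_i(y).
\]
For $i=1$ this follows from the formula $f_1(x)=[a^{-1},[a,x]]$. The element $a^{by}$ acts on $B$ as $a^b$ does, and on $U$ as $a^y$ does. This gives the induction step:
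\[
f_{i+1}(by)=[f_i(b)f_i(y),a^{by}]=[f_i(b),a^b]\,[f_i(y),a^y]=f_{i+1}(b)f_{i+1}(y).
\]
For $y\in U\cap\Delta$ we have $f_n(by)=f_n(b)$, whence $f_n(y)=1$. Now apply \eqref{e-hei}.
\end{proof}

\begin{lemma}\label{l-lin}
Let $G$ be a compact subgroup of $GL_d(\mathbb R)$ or $GL_d(\mathbb Q_p)$ with countable sinks. Then each $a\in G$ acts nilpotently on an open normal subgroup of $G$.
\end{lemma}

\begin{proof}
We use a standard Zariski density argument. Let $H$ be the identity component of $G$ in the Zariski topology. It is an irreducible Zariski closed normal subgroup of finite index (see \cite[Chs.~5 and~14]{weh}), so it is compact and open in the given topology. By \eqref{e-const}, some Zariski closed subset $Y=\{y\in H\mid f_n(y)=s\}$ of $H$ has non-empty interior in the given topology. By compactness, finitely many translates of $Y$ cover $H$, and irreducibility forces $Y=H$. Hence $s=f_n(1)=1$, and \eqref{e-hei} applies.
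\end{proof}

\section{Pronilpotent groups}\label{s-pronil}

In this section we prove the following case of Theorem~\ref{t-main}.

\begin{theorem}\label{t-pronil}
A pronilpotent group with countable sinks is locally nilpotent.
\end{theorem}

We first find an Engel identity on cosets, one of which can be placed inside any prescribed open set.

\begin{lemma}\label{l-coset}
Let $G$ be a finitely generated pronilpotent group with countable sinks, and let $X\subseteq G$ be a non-empty open set. There are $n\geq1$ and cosets $Nb$ and $Nc\subseteq X$ of an open normal subgroup $N$ such that
\begin{equation}\label{e-coset}
[g,{}_nx]=1\qquad\text{for all }g\in Nb,\ x\in Nc.
\end{equation}
\end{lemma}

\begin{proof}
Fix $g\in G$ and take $k,s,Y$ from Lemma~\ref{l-dense}. Choose a coset $Mc\subseteq Y$ of an open normal subgroup $M$ centralizing $\langle s^G\rangle$. Then $[g,{}_{k+m}x]=[s,{}_mc]$ for all $x\in Mc$ and all $m$. The elements $[s,{}_mc]$ lie in $\Delta$, and they tend to $1$ because $G$ is pronilpotent. By Lemma~\ref{l-fc} they equal $1$ for large $m$.

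It follows that $G$ is covered by the closed sets
\[
\{g\in G\mid [g,{}_nx]=1\text{ for all }x\in Mc\},
\]
where $n\geq1$ and $Mc\subseteq X$ is a coset of an open normal subgroup. There are only countably many such cosets, as $G$ is finitely generated. By Baire's theorem one of these sets contains a coset $Nb$ of an open normal subgroup, and we may take $N\leq M$.
\end{proof}

Next we state the results that we quote. Let $P$ be a finitely generated pro-$p$ group. The term $P_i$ of its \emph{Zassenhaus filtration} is the closed subgroup generated by the powers $x^{p^k}$ with $x\in\gamma_j(P)$ and $jp^k\geq i$. The $P_i$ form a base of open neighbourhoods of $1$, and $[P_i,P_j]\leq P_{i+j}$. Group commutation makes $\bigoplus_iP_i/P_{i+1}$ a graded Lie algebra over $\mathbb F_p$. Let $L_p(P)$ be the subalgebra generated by the finite set $P_1/P_2$.

\begin{theorem}\label{t-quote}
In {\rm (a)} and {\rm (c)}, let $P$ be a finitely generated pro-$p$ group.
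\begin{itemize}
\item[\rm(a)] {\rm (Wilson and Zelmanov \cite[Theorem~1]{wz}.)} If a nontrivial group word $w(x_1,\dots,x_m)$ is identically $1$ on $Nb_1\times\dots\times Nb_m$ for some cosets of an open subgroup $N$ of $P$, then $L_p(P)$ satisfies a polynomial identity.
\item[\rm(b)] {\rm (Zelmanov \cite{zel}.)} A Lie algebra with a polynomial identity is nilpotent if it has a finite generating set all commutators in which, including the generators themselves, are ad-nilpotent.
\item[\rm(c)] {\rm (Lazard \cite{laz}; see also \cite[Corollary~D]{sha} and \cite[Theorem~7.19]{ddms}.)} If $L_p(P)$ is nilpotent, then $P$ is $p$-adic analytic, and hence is isomorphic to a compact subgroup of some $GL_d(\mathbb Q_p)$.
\item[\rm(d)] {\rm (Wilson and Zelmanov \cite[Theorem~5]{wz}.)} Profinite Engel groups are locally nilpotent.
\end{itemize}
\end{theorem}

\begin{proposition}\label{p-prop}
A finitely generated pro-$p$ group $P$ with countable sinks is an Engel group.
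\end{proposition}

\begin{proof}
We claim that every homogeneous element $\bar a=aP_{e+1}\in P_e/P_{e+1}$ is ad-nilpotent. Apply Lemma~\ref{l-coset} with $X=aP_{e+1}$, so that $c$ also represents $\bar a$. Choose $r$ with $P_r\leq N$. Let $z\in P_j$ with $j\geq r$, and let $\bar z=zP_{j+1}$. Define $z_i$ by $[zb,{}_ic]=z_i[b,{}_ic]$. Then
\[
z_0=z,\qquad z_{i+1}=[z_i,c]^{[b,{}_ic]}.
\]
Conjugation is trivial on the factors of the filtration. So by induction $z_i\in P_{j+ie}$, and its image in $P_{j+ie}/P_{j+ie+1}$ is $[\bar z,{}_i\bar a]$. But $z_n=1$ by \eqref{e-coset}. Thus $(\operatorname{ad}\bar a)^n$ annihilates all components of degree at least $r$, whence $(\operatorname{ad}\bar a)^{n+r}=0$, as claimed.

In view of \eqref{e-coset} and the claim, parts (a), (b), (c) of Theorem~\ref{t-quote} apply in turn and show that $P$ is a compact subgroup of $GL_d(\mathbb Q_p)$. By Lemma~\ref{l-lin}, each element of $P$ acts nilpotently on an open normal subgroup. The quotient by this subgroup is a finite $p$-group, so the element acts nilpotently on $P$.
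\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-pronil}]
By Theorem~\ref{t-quote}(d) we only need to show that the given group $G$ is Engel, so we may assume it to be $2$-generated. It is the Cartesian product of its Sylow subgroups $G_p$, which are Engel by Proposition~\ref{p-prop}. Apply Lemma~\ref{l-coset} with $X=G$. If $p$ does not divide $|G:N|$, then both $Nb$ and $Nc$ project onto $G_p$, so $G_p$ satisfies the law $[g,{}_nx]=1$. Here $n$ does not depend on $p$, and only finitely many primes are excluded. Hence $G$ is Engel.
\end{proof}

\section{Profinite groups}\label{s-prof}

The open subgroup in Lemma~\ref{l-fc} depends on the element $a$. We now remove this dependence for the action on $T$.

\begin{proposition}\label{p-tors}
A profinite group $G$ with countable sinks has an open normal subgroup $U$ such that all elements of $U\cap T$ are right Engel in $G$.
\end{proposition}

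\begin{proof}
Suppose not. By Lemma~\ref{l-neu}, every open normal subgroup then contains a finite normal subgroup of $G$ in which some chief factor of $G$ is non-central. So we can choose recursively open normal subgroups $U_1>U_2>\cdots$ and finite normal subgroups $F_i\leq U_i$ such that $F_i\cap U_{i+1}=1$ and $F_i$ has a section $V_i$ that is a non-central chief factor of $G$. Every $F_i$ embeds in $G/\bigcap_jU_j$. We replace $G$ by this quotient, so that the $U_i$ form a base of neighbourhoods of $1$, and let $\Delta$ refer to the new group.

Below, ``almost all'' means ``all but finitely many''. Since $F_i\leq U_i\cap\Delta$, Lemma~\ref{l-fc} and the definition of $\Delta$ give the following:
\begin{itemize}
\item[(i)] each element of $G$ acts nilpotently on almost all $V_i$;
\item[(ii)] each element of $\Delta$ centralizes almost all $V_i$.
\end{itemize}
Let $Q_i=G/C_G(V_i)$, a quotient by an open subgroup. If $V_i$ is an elementary abelian $p$-group, then it is a faithful irreducible $\mathbb F_pQ_i$-module, and so $O_p(Q_i)=1$. In that case an element acting nilpotently on $V_i$ acts unipotently, so its image in $Q_i$ is a $p$-element.

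\smallskip
\emph{Step 1: almost all $V_i$ are elementary abelian and centralized by $\Delta$.}
Let $K$ be the closure of $\Delta$. By (i), it is covered by the closed sets
\[
\{a\in K\mid a\text{ acts nilpotently on }V_i\text{ for all }i\geq m\},\qquad m\geq1.
\]
By Baire's theorem one of them contains a coset $Wb$, where $W=K\cap U_j$ for some $j$ and $b\in\Delta$. For almost all $i$, the element $b$ centralizes $V_i$, and therefore every element of $W$ acts nilpotently on $V_i$. Take such an $i\geq j$. Then $F_i\leq W$, so $V_i$ is an Engel group. By Zorn's theorem the chief factor $V_i$ is nilpotent, and hence is an elementary abelian $p_i$-group for some prime $p_i$. The image of $W$ in $Q_i$ is a normal $p_i$-subgroup and is therefore trivial. Thus $W$ centralizes almost all $V_i$. Since $W\cap\Delta$ has finite index in $\Delta$, so does $\Delta$ by~(ii).

\smallskip
\emph{Step 2: each element of $G$ centralizes almost all $V_i$.}
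Let $V_i$ be as in Step~1, so that $\Delta\leq C_G(V_i)$. Lemma~\ref{l-dense}, with $X$ running over the cosets of $C_G(V_i)$, shows that $Q_i$ is an Engel group. Hence $Q_i$ is nilpotent, and since $O_{p_i}(Q_i)=1$, it is a $p_i'$-group. So any element acting nilpotently on $V_i$ centralizes it, and the assertion follows from~(i).

\smallskip
By Step~2, $G$ is the union of the ascending chain of closed subgroups $C_m=\bigcap_{i\geq m}C_G(V_i)$. By Baire's theorem one of them is open and thus has finite index. Hence the chain terminates, and $C_m=G$ for some $m$. Then $V_m$ is central, a contradiction.
\end{proof}

\section{Compact groups}\label{s-comp}

Let $G_0$ denote the connected component of $1$ in a compact group $G$. We use two basic facts (see \cite[Chs.~1 and~2]{hm}): the group $G/G_0$ is profinite, and the continuous finite-dimensional real representations of $G$ separate points.

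\begin{lemma}\label{l-central}
If $G$ is a compact group with countable sinks, then $G_0\leq Z(G)$.
\end{lemma}

\begin{proof}
Since representations separate points, we may assume that $G$ is a compact subgroup of $GL_d(\mathbb R)$, and thus a Lie group. Let $a\in G$. By Lemma~\ref{l-lin}, some iterate of the map $y\mapsto[y,a]$ is trivial near its fixed point $1$. Hence the differential of this map at $1$, which is $\operatorname{Ad}(a^{-1})-1$, is nilpotent. But $\operatorname{Ad}(a^{-1})$ lies in a compact linear group and so is diagonalizable over $\mathbb C$. Therefore $\operatorname{Ad}(a^{-1})=1$, which means that $a$ centralizes $G_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
The natural map $G\to G/G_0$ takes $\Delta=\Delta(G)$ into $\Delta(G/G_0)$ and $T=T(G)$ into $T(G/G_0)$. By Lemma~\ref{l-central}, if $[y,{}_nx]\in G_0$, then $[y,{}_{n+1}x]=1$. So Lemma~\ref{l-fc} and Proposition~\ref{p-tors}, applied to $G/G_0$, give the following:
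\begin{itemize}
\item[(a)] each $x\in G$ acts nilpotently on a subgroup of finite index in $\Delta$;
\item[(b)] for some open normal subgroup $U$, all elements of $U\cap T$ are right Engel in $G$.
\end{itemize}
Let $N$ be the normal closure in $G$ of a transversal of $U\cap T$ in $T$. By Lemma~\ref{l-neu} the subgroup $N$ is finite, and $T=N(U\cap T)$. We show that $G/N$ is locally nilpotent.

Let $M$ be an open normal subgroup containing $N$, and let $g,a\in G$. By Lemma~\ref{l-dense} there are $x\in aM$ and $k$ such that $[g,{}_kx]\in\Delta$. By (a), for some $l$ the endomorphism $y\mapsto[y,{}_lx]$ of the abelian group $\Delta/T$ has finite image. As $\Delta/T$ is torsion-free, this image is trivial, so $[g,{}_{k+l}x]\in T=N(U\cap T)$. By (b), $[g,{}_{k+l+m}x]\in N$ for some $m$. Hence $[g,{}_{k+l+m}a]\in M$. Thus the finite group $G/M$ is Engel, and therefore nilpotent.

It follows that the profinite group $G/NG_0$ is pronilpotent. By Theorem~\ref{t-pronil} it is locally nilpotent. Since $NG_0/N$ is central in $G/N$, the group $G/N$ is locally nilpotent as well.
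\end{proof}

\end{document}
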